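\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Completion of partial affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial affine planes of order $n$ with nearly $n^2+n$ lines are studied. It is shown that if at most $\min\{n/400,\,n^{3/4}/16\}$ lines are missing, then there is a unique completion to an affine plane. Nothing is assumed about parallelism or about the valencies of points. In this generality a completion was known to exist only if at most two lines are missing.

The main result is applied to (a) permutation codes of length $n$ and distance $n-1$, where it raises the exponent in the embedding theorem of Bierbrauer and Metsch from $1/4$ to $3/4$, and (b) partial inversive planes.
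\end{abstract}

\maketitle

\section{Introduction}

A partial affine plane of order $n$ consists of $n^2$ points and a family of $n$-subsets, called lines, any two of which share at most one point. It has $n^2+n-\delta$ lines for some integer $\delta\geq 0$, its \emph{deficiency}, and it is an affine plane precisely if $\delta=0$. Dow~\cite{dow} studied the problem of when such a structure can be completed to an affine plane by adding lines. He proved that this is always possible if $\delta\leq 2$ and $n\geq 4$. As far as we know, this has remained the best result that needs no further hypothesis (cf.~\cite[Section~1]{gmv}).

Two lines are parallel if they are equal or disjoint. Much more is known if parallelism is assumed to be an equivalence relation. This assumption is built into the completion theorems of Bruck~\cite{bruck} and Metsch~\cite{metsch} for nets. Under it, Dow showed that more than $n^2$ lines suffice for a completion. Grace, Metsch, and Van de Voorde~\cite{gmv} recently lowered this to more than $n^2-\sqrt{n}$ lines for $n\geq 19$. Without it, there are results of Dow for $\delta$ up to about $\sqrt{n}$, which require a point of valency $n+1-\delta$ or a line whose points all have valency $n+1$. There is also a theorem of Bierbrauer and Metsch~\cite{bm} for $\delta$ up to about $n^{1/4}$, which requires two complete parallel classes. In this paper we remove all these hypotheses, and we do so for $\delta$ up to a constant multiple of $n^{3/4}$.

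To formulate the results, put
$$\beta(n):=\min\left\{\frac{n}{400},\ \frac{n^{3/4}}{16}\right\}.$$

\begin{thm}\label{thm1}
In a partial affine plane of order $n$ and deficiency $\delta\leq\beta(n)$, one can delete fewer than $n/8$ lines so that parallelism is an equivalence relation on the remaining ones.
\end{thm}

More than $n^2$ lines survive this deletion, so by Dow's theorem (Lemma~\ref{dow}) they belong to an affine plane $\mathcal A$, which has fewer than $\delta+n/8<n$ further lines. Any two points of a deleted line $H$ are joined in $\mathcal A$ by one of these further lines. Hence $H$ is a line of $\mathcal A$, by the theorem of de Bruijn and Erd\H os (Lemma~\ref{dbe}). The same reasoning applies to every line that is added in any other completion. Thus Theorem~\ref{thm1} yields the following.

\begin{main}
Let $n\geq 2$. Every partial affine plane of order $n$ with at least $n^2+n-\beta(n)$ lines can be completed to an affine plane of order $n$, and the completion is unique.
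\end{main}

\begin{remark}
In the language of graphs, if edge-disjoint copies of $K_n$ cover all but at most $\beta(n)\binom{n}{2}$ edges of $K_{n^2}$, then the uncovered edges decompose into copies of $K_n$.
\end{remark}

\begin{remark}
The constants have not been optimized. The exponent $3/4$ cannot be replaced by a number larger than $1$ (Remark~\ref{example}). We do not determine the best exponent.
\end{remark}

Section~2 fixes the notation and collects the counting identities. Theorem~\ref{thm1} is proved in Section~3. As in~\cite{bruck,bm}, the missing structure is recovered from large cliques, but our cliques are found by looking only at the points of valency $n+1$. Section~4 recalls what is known about nearly complete permutation codes and inversive planes, and derives the two applications.

\section{Notation and auxiliary theorems}

Two known results are needed. The first is~\cite[Theorem~2.1]{dow} (see also~\cite[Section~1]{gmv}), and the second is a special case of~\cite{dbe}.

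\begin{lemma}\label{dow}
A partial affine plane of order $n$ with more than $n^2$ lines, in which parallelism is an equivalence relation, can be completed to an affine plane.
\end{lemma}

\begin{lemma}\label{dbe}
If $h$ points of an affine plane do not lie on one line, then at least $h$ lines contain two or more of them.
\end{lemma}

In the rest of this section we fix a partial affine plane of order $n\geq 2$ with $b=n^2+n-\delta$ lines. Write the \emph{valency} of a point $p$, that is, the number of lines through it, as $n+1-a_p$. Two distinct points are \emph{unjoined}, in symbols $p\sim q$, if no line contains both. Exactly $a_p(n-1)$ points are unjoined to $p$. In particular $a_p\geq 0$, and counting incidences gives
\begin{equation}\label{e1}
\sum_p a_p=\delta n .
\end{equation}
A point $p$ is \emph{full} if $a_p=0$. A full point is joined to every other point, so $p\sim q$ implies that $a_p\geq 1$ and $a_q\geq 1$.

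The \emph{weight} of a line $L$ is $w(L):=\sum_{p\in L}a_p$. The line $L$ contains at least $n-w(L)$ full points. We denote by $P(L)$ the set of all lines that are parallel to $L$. It contains $L$, and two of its members may intersect. Let $\pi(p,L)$ be the number of lines in $P(L)$ through $p$, and let $\nu(p,L)$ be the number of points on $L$ that are unjoined to $p$.

\begin{lemma}\label{basic}
Let $L$ be a line.
\begin{enumerate}
\item $|P(L)|=n-\delta+w(L)$.
\item If $p\notin L$, then $\pi(p,L)=1-a_p+\nu(p,L)$.
\item Every full point lies on exactly one line of $P(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exactly $\sum_{p\in L}(n-a_p)=n^2-w(L)$ other lines meet $L$, which gives (1). If $p\notin L$, then $n-\nu(p,L)$ of the $n+1-a_p$ lines through $p$ meet $L$, which gives (2). Statement (3) is clear for points on $L$ and follows from (2) for the others.
\end{proof}

We call two distinct lines \emph{weakly parallel} if they have no full point in common.

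\begin{cor}\label{weak}
Any two distinct lines in $P(L)$ are weakly parallel. A line $Y\notin P(L)$ is weakly parallel to at most $w(L)+w(Y)-\delta$ lines in $P(L)$.
\end{cor}
\begin{proof}
The first claim is immediate from Lemma~\ref{basic}(3). Each full point of $Y$ lies on a line of $P(L)$, and different points give different lines, since $Y\notin P(L)$. So at least $n-w(Y)$ of the $n-\delta+w(L)$ lines in $P(L)$ are not weakly parallel to $Y$.
\end{proof}

The next lemma shows that the weights are concentrated around $\delta$.

\begin{lemma}\label{moments}
Let $A:=\sum_p a_p^2$. Then
$$(n-2\delta)A\leq \delta n(n+2\delta)\qquad\textrm{and}\qquad \sum_L\big(w(L)-\delta\big)^2\leq 2\delta A-\delta^2n .$$
\end{lemma}
\begin{proof}
For a real function $f$ on the points put $f(L):=\sum_{p\in L}f_p$ and $F:=\sum_p f_p$. Two distinct points are either unjoined or on exactly one line, so
\begin{equation}\label{e2}
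\sum_L f(L)^2=F^2+\sum_p (n-a_p)f_p^2-\sum_{p\sim q}f_pf_q ,
\end{equation}
where the last sum runs over ordered pairs.

Let $f_p=a_p+1$ if $a_p\geq 1$, and $f_p=0$ otherwise. By~(\ref{e1}) there are at most $\delta n$ points with $a_p\geq1$. Hence $F\leq 2\delta n$ and $\sum_p f_p^2\leq A+3\delta n$. Since $(a+1)^2\geq 3a+1$ for $a\geq 1$, we have $\sum_p a_pf_p^2\geq 3A+\delta n$. By symmetry in $p$ and $q$,
$$\sum_{p\sim q}f_pf_q=\sum_{p\sim q}(a_pa_q+2a_p+1)\geq\sum_{p\sim q}(3a_p+1)=(n-1)(3A+\delta n).$$
Therefore~(\ref{e2}) implies that
$$\sum_L f(L)^2\leq F^2-2nA+2\delta n^2 .$$
On the other hand, $\sum_L f(L)=(n+1)F-A-\delta n$ and $b\leq n(n+1)$. By expanding $\sum_L (f(L)-F/n)^2\geq 0$ we get
$$\sum_L f(L)^2\geq \frac{n+1}{n}F^2-\frac{2F}{n}(A+\delta n)\geq F^2-4\delta(A+\delta n).$$
A comparison of the two bounds proves the first inequality.

Now let $f_p=a_p$. Then $\sum_p(n-a_p)a_p^2\leq (n-1)A\leq\sum_{p\sim q}a_pa_q$, so~(\ref{e2}) gives $\sum_L w(L)^2\leq\delta^2n^2$. Together with $\sum_L w(L)=\delta n(n+1)-A$ and $b\leq n(n+1)$, this proves the second inequality.
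\end{proof}

\section{Proofs}

Theorem~\ref{thm1} is trivial for $\delta=0$. Throughout this section we therefore assume that
\begin{equation}\label{e3}
1\leq\delta\leq \frac{n}{400}\qquad\textrm{and}\qquad \delta^4\leq \frac{n^3}{65536}.
\end{equation}
A line is \emph{light} if its weight is at most $4\delta$, and \emph{heavy} otherwise. For a light line $L$, let $\Lambda(L)$ be the set of all light lines in $P(L)$. Observe that $L\in\Lambda(L)$, and that $M\in\Lambda(L)$ if and only if $L\in\Lambda(M)$.

\begin{lemma}\label{light}
We have $A\leq 1.05\,\delta n$, and there are fewer than $n/8$ heavy lines. If $L$ is light, then
\begin{equation}\label{e4}
\tfrac56 n+7\delta\leq |\Lambda(L)|\leq n+3\delta ,
\end{equation}
and every light line outside $\Lambda(L)$ is weakly parallel to at most $7\delta$ lines in $\Lambda(L)$.
\end{lemma}
\begin{proof}
Lemma~\ref{moments} and~(\ref{e3}) give $A\leq 1.05\,\delta n$ and $\sum_L(w(L)-\delta)^2\leq 1.1\,\delta^2n$. A heavy line contributes more than $9\delta^2$ to this sum, so there are at most $1.1\,n/9<n/8$ of them. By Lemma~\ref{basic}(1) we have $n-\delta-n/8\leq|\Lambda(L)|\leq n+3\delta$, and~(\ref{e4}) follows from~(\ref{e3}). The last claim is a special case of Corollary~\ref{weak}.
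\end{proof}

Two light lines $L$ and $M$ are \emph{twins} if $\Lambda(L)=\Lambda(M)$. This is an equivalence relation, and twins are parallel. A light line $L$ is \emph{regular} if all members of $\Lambda(L)$ are twins of $L$, and \emph{irregular} otherwise. Our goal is to show that no line is irregular.

\begin{lemma}\label{twins}
Let $L$ and $M$ be light lines.
\begin{enumerate}
\item If $L$ and $M$ are not twins, then $|\Lambda(L)\cap\Lambda(M)|\leq 7\delta$.
\item If $L$ is irregular, then so is every line in $\Lambda(L)$, and the twin class of $L$ has at most $7\delta$ members.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that there is a line $Y\in\Lambda(L)\setminus\Lambda(M)$. By Corollary~\ref{weak}, $Y$ is weakly parallel to every line in $\Lambda(L)\cap\Lambda(M)$. Now apply Lemma~\ref{light} to $Y$ and $\Lambda(M)$.

(2) If some $M\in\Lambda(L)$ were regular, then $L\in\Lambda(M)$ would be a twin of $M$, and hence regular. Next, choose $M\in\Lambda(L)$ that is not a twin of $L$. Every twin of $L$ is parallel to both $L$ and $M$, so the bound follows from (1).
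\end{proof}

\begin{lemma}\label{few}
There are at most $2\delta n$ irregular lines.
\end{lemma}
\begin{proof}
We count triples $(L,M,M')$ such that $M$ and $M'$ are distinct intersecting lines in $P(L)$.

Let $L$ be irregular. By~(\ref{e4}) and Lemma~\ref{twins}(2), at least $5n/6$ lines $M\in\Lambda(L)$ are not twins of $L$. Each of them meets all lines in $\Lambda(L)\setminus\Lambda(M)$, and there are at least $5n/6$ of those by Lemma~\ref{twins}(1). So $L$ occurs as the first entry of at least $25n^2/36$ triples.

In any triple, the common point $p$ of $M$ and $M'$ is not on $L$, and it is not full. For such $p$ and $L$, Lemma~\ref{basic}(2) gives $\pi(p,L)\leq\nu(p,L)$. Hence the number of triples with common point $p$ is at most
$$\sum_{L\not\ni p}\nu(p,L)\big(\nu(p,L)-1\big)\leq a_p^2(n-1)^2 ,$$
because two of the $a_p(n-1)$ points unjoined to $p$ lie on at most one line. There are thus at most $An^2$ triples, and at most $36A/25\leq 2\delta n$ irregular lines.
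\end{proof}

One more estimate is needed to control large twin classes.

\begin{lemma}\label{common}
Let $T$ be a set of $t\geq 1$ pairwise disjoint light lines. Then at most $n+5\delta n/t$ lines are weakly parallel to all members of $T$.
\end{lemma}
\begin{proof}
Let $U$ be the set of all full points on the lines of $T$, and let $u:=|U|$. Each line of $T$ contains at least $n-4\delta$ points of $U$, so $u\geq t(n-4\delta)$. Since full points have valency $n+1$ and are pairwise joined,
$$\sum_Y|Y\cap U|=u(n+1)\qquad\textrm{and}\qquad\sum_Y|Y\cap U|^2=u(u+n).$$
The lines of $T$ contribute exactly $u$ to the first sum and at least $u(n-4\delta)$ to the second. Consequently
$$\sum_{Y\notin T}|Y\cap U|=un\qquad\textrm{and}\qquad\sum_{Y\notin T}|Y\cap U|^2\leq u(u+4\delta).$$
By the Cauchy--Schwarz inequality, at least $un^2/(u+4\delta)\geq n^2-4\delta n^2/u$ lines meet $U$. So at most $n+4\delta n^2/u\leq n+5\delta n/t$ lines miss $U$.
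\end{proof}

With these lemmas at hand we turn to the theorem.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Delete the heavy lines. There are fewer than $n/8$ of them by Lemma~\ref{light}. If all light lines are regular, then two light lines are parallel exactly when they are twins, and we are done. So suppose that an irregular line exists. We derive a contradiction in four steps.

\medskip
\noindent{\bf Step 1.} Call an irregular line \emph{typical} if it is weakly parallel to at most $3n+34\delta^2$ irregular lines. If $Q$ is irregular, then $\Lambda(Q)$ contains at least $5n/12$ typical lines.

\smallskip
All members of $\Lambda(Q)$ are irregular by Lemma~\ref{twins}(2). For $M\in\Lambda(Q)$ let $g(M)$ be the number of irregular lines that are weakly parallel to $M$. Lemmas~\ref{light} and~\ref{few} show that
$$\sum_{M\in\Lambda(Q)}g(M)\leq|\Lambda(Q)|^2+7\delta\cdot 2\delta n .$$
By~(\ref{e4}), the mean value of $g$ on $\Lambda(Q)$ is at most $n+3\delta+16.8\,\delta^2$. On at least half of $\Lambda(Q)$ the function $g$ does not exceed twice its mean. These lines are typical, and there are at least $5n/12$ of them.

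\medskip
\noindent{\bf Step 2.} There are a set $T$ of $t\geq 1$ lines, where $t\leq7\delta$, and $k\geq 5n/(12t)$ distinct sets $\Lambda_i=\Lambda(Q_i)$, each containing $T$, such that $W:=(\Lambda_1\cup\dots\cup\Lambda_k)\setminus T$ satisfies
\begin{equation}\label{e5}
|W|\leq 3n+34\delta^2\qquad\textrm{and}\qquad |W|\leq\frac{12\,\delta n}{t}.
\end{equation}

\smallskip
Among the twin classes of irregular lines choose one with the largest number of typical members. Let $T$ be the set of these members, let $t:=|T|$, and fix $L\in T$. Step~1 and Lemma~\ref{twins}(2) give $1\leq t\leq 7\delta$. By Step~1 and the maximality of $t$, the set $\Lambda(L)$ contains $k\geq 5n/(12t)$ lines $Q_1,\dots,Q_k$, no two of which are twins. Each $Q_i$ is parallel to all twins of $L$, so $T\subseteq\Lambda_i$.

Every line in $W$ is irregular by Lemma~\ref{twins}(2), and it is weakly parallel to all members of $T$ by Corollary~\ref{weak}. Since $L$ is typical, the first bound in~(\ref{e5}) follows. The lines of $T$ are pairwise disjoint, so Lemma~\ref{common} applies. As $n\leq 7\delta n/t$, it gives the second bound.

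\medskip
\noindent{\bf Step 3.} Call a line in $W$ \emph{rich} if it belongs to at least $n/(70\delta)$ of the sets $\Lambda_i$. Then some $\Lambda_i$ contains at least $5n/12$ rich lines.

\smallskip
By~(\ref{e4}), there are at least $k\cdot 5n/6$ pairs $(M,i)$ with $M\in\Lambda_i\setminus T$. By~(\ref{e5}), the number of those in which $M$ is not rich is at most
$$|W|\cdot\frac{n}{70\delta}\leq\frac{12n^2}{70t}\leq\frac{25n^2}{144t}\leq k\cdot\frac{5n}{12}.$$
So $M$ is rich in at least $k\cdot 5n/12$ pairs, which proves the claim. We number the sets so that it holds for $i=1$.

\medskip
\noindent{\bf Step 4.} We count the weakly parallel pairs $(M,Y)$ with $M\in\Lambda_1$ and $Y\in W\setminus\Lambda_1$ in two ways.

\smallskip
Put $m:=\lceil n/(70\delta)\rceil$. By~(\ref{e3}) we have $m\geq 6$, so $m-1\geq 5m/6\geq n/(84\delta)$. Let $M\in\Lambda_1$ be rich, and choose $m-1$ indices $j\neq1$ with $M\in\Lambda_j$. The corresponding sets $\Lambda_j\setminus\Lambda_1$ lie in $W\setminus\Lambda_1$, and all their members are weakly parallel to $M$. By~(\ref{e4}) and Lemma~\ref{twins}(1), each of these sets has at least $5n/6$ members, and any two of them share at most $7\delta$. Their union therefore has at least
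$$(m-1)\left(\frac{5n}{6}-\frac{7\delta(m-2)}{2}\right)\geq\frac{n}{84\delta}\left(\frac{5n}{6}-\frac{n}{20}\right)>\frac{n^2}{110\delta}$$
members. By Step~3, the number of pairs is at least $n^3/(264\delta)$.

On the other hand, Lemma~\ref{light} shows that each $Y\in W\setminus\Lambda_1$ occurs in at most $7\delta$ pairs. With~(\ref{e5}) we obtain $n^3/(264\delta)\leq 7\delta(3n+34\delta^2)$. Now~(\ref{e3}) implies that
$$n^3\leq 5544\,n\delta^2+62832\,\delta^4\leq\left(\frac{5544}{160000}+\frac{62832}{65536}\right)n^3<0.994\,n^3,$$
which is absurd.
\end{proof}

\section{Permutation codes and inversive planes}

This section treats two completion problems that reduce to the one for affine planes. For each of them we first recall the earlier result.

A \emph{permutation code} of length $n$ and distance $n-1$ is a subset $C$ of the symmetric group $S_n$ such that any two members agree in at most one position. The largest size of such a code is denoted by $M(n,n-1)$. It is at most $n^2-n$, with equality if and only if a projective plane of order $n$ exists. The code $C$ has \emph{deficiency} $n^2-n-|C|$, and it is \emph{embeddable} if it lies in a code of deficiency $0$, that is, in a sharply $2$-transitive set. By adapting Bruck's method, Bierbrauer and Metsch~\cite{bm} obtained the following.

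\begin{thm}\label{bm}
A permutation code of length $n$, distance $n-1$, and deficiency $\delta$ is embeddable if $\delta\leq 2$ or if $(\delta^2-1)(\delta+1)^2<27(n+2)/16$.
\end{thm}

This covers deficiencies up to a constant multiple of $n^{1/4}$. The Main Theorem gives the exponent $3/4$.

\begin{thm}\label{perm}
A permutation code of length $n$, distance $n-1$, and deficiency at most $\beta(n)$ lies in a unique sharply $2$-transitive subset of $S_n$.
\end{thm}
\begin{proof}
Take $\{1,\dots,n\}^2$ as the set of points. As lines take the $n$ rows, the $n$ columns, and the graphs of the permutations in the code. This is a partial affine plane of order $n$ with the same deficiency as the code. In its unique completion, every added line meets each row and each column at most once, so it is the graph of a permutation. Conversely, each sharply $2$-transitive set that contains the code gives a completion.
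\end{proof}

Let $A(v,d,k)$ be the largest size of a binary code of length $v$, constant weight $k$, and minimum distance at least $d$. The supports of the words in such a code with $(v,d,k)=(n^2,2n-2,n)$ are the lines of a partial affine plane of order $n$. We thus obtain two gaps.

\begin{cor}\label{gap}
If there is no projective plane of order $n$, then
$$M(n,n-1)<n^2-n-\beta(n)\qquad\textrm{and}\qquad A(n^2,2n-2,n)<n^2+n-\beta(n).$$
\end{cor}

By the theorem of Bruck and Ryser~\cite{br}, these bounds hold whenever $n\equiv 1,2\pmod 4$ and $n$ is not a sum of two squares.

We pass to circle geometries. A \emph{partial inversive plane} of order $n$ consists of $n^2+1$ points and a family of $(n+1)$-subsets, called circles, such that any three points lie on at most one circle. It is an \emph{inversive plane} if any three points lie on exactly one circle. The circles through a point $p$, with $p$ removed, form a partial affine plane of order $n$, the \emph{derived structure} at $p$. The next result is contained in~\cite[Section~3]{gmv}.

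\begin{thm}\label{gmv}
A partial inversive plane of order $n$ can be completed to an inversive plane if every point lies on at least $n^2+n-\sqrt{n}$ circles and parallelism is an equivalence relation in every derived structure.
\end{thm}

We drop the hypothesis on parallelism and replace $\sqrt n$ by $\beta(n)$. The use of simple points in the proof is taken from~\cite{gmv}.

\begin{thm}\label{inv}
A partial inversive plane of order $n$, in which every point lies on at least $n^2+n-\beta(n)$ circles, has a unique completion to an inversive plane.
\end{thm}
\begin{proof}
Write $\beta:=\beta(n)$. By the Main Theorem, the derived structure at each point $p$ has a unique completion $\mathcal A_p$. We call the added lines \emph{new}. There are at most $\beta$ of them, and three points $p,q,r$ lie on no circle if and only if the line $qr$ of $\mathcal A_p$ is new. A \emph{$p$-candidate} is a set $\{p\}\cup\ell$, where $\ell$ is a new line of $\mathcal A_p$. We claim that a $p$-candidate $C=\{p\}\cup\ell$ is an $r$-candidate for every $r\in C$.

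Call $q\in\ell$ \emph{simple} if $\ell$ is the only new line of $\mathcal A_p$ through $q$. The set $B$ of all simple points on $\ell$ satisfies $|B|\geq n-\beta>\beta$. If $q\in B$, then the points $x$ for which $p,q,x$ lie on no circle are precisely those of $\ell\setminus\{q\}$. So the new lines of $\mathcal A_q$ through $p$ have union $C\setminus\{q\}$. This set has $n$ points, so it is a single new line, and $C$ is a $q$-candidate. In particular, no three points of $C$ that include $q$ lie on a circle.

Now let $r\in\ell\setminus B$. By the last observation, every line of $\mathcal A_r$ that joins a point of $B$ to another point of $C\setminus\{r\}$ is new. If $B$ were not contained in a line of $\mathcal A_r$, then Lemma~\ref{dbe} would give at least $|B|>\beta$ new lines. So $B$ lies on a new line of $\mathcal A_r$. A point of $C\setminus\{r\}$ outside this line would again lie on $|B|>\beta$ new lines. Hence $C\setminus\{r\}$ is a new line of $\mathcal A_r$, and the claim is proved.

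It follows that three points on a circle lie in no candidate. If $p,q,r$ lie on no circle, then they lie in exactly one $p$-candidate, and every candidate that contains them is a $p$-candidate. Therefore the circles and the candidates together form an inversive plane. It is the only completion, because each $\mathcal A_p$ is unique.
\end{proof}

\begin{remark}\label{example}
Some restriction on the deficiency is necessary in the Main Theorem. In an affine plane of order $n\geq3$ choose a line $\ell$ and points $x\in\ell$, $y\notin\ell$. Remove $\ell$ and the $n-1$ lines that join $y$ to $\ell\setminus\{x\}$, and add the line $\ell':=(\ell\setminus\{x\})\cup\{y\}$. The result is a partial affine plane of deficiency $n-1$. It has no completion, since $n-1\geq2$ lines through $x$ are parallel to $\ell'$.

For a large prime power $n$, the smallest deficiency of a partial affine plane without a completion is therefore larger than $n^{3/4}/16$ and at most $n-1$. For partial projective planes the corresponding number is known to be $n$ (see~\cite[Section~1]{gmv} and the references given there). Whether it is linear in $n$ in the affine case remains open.
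\end{remark}

\end{document}
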